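\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\EVC}{\textsc{Enum Vertex Cover}}
\newcommand{\EFVS}{\textsc{Enum Feedback Vertex Set}}
\newcommand{\problenum}[3]{\begin{flushleft}\fbox{\begin{minipage}{0.96\linewidth}
#1\\ \textbf{Instance:} #2\\ \textbf{Enumerate:} #3\end{minipage}}\end{flushleft}}

\title{Simple enumeration kernels for Vertex Cover\\ and Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bougeret, Gomes, dos Santos, and Sau [IPEC, 2025] proved that listing the vertex covers of size at most $k$ admits a polynomial-delay enumeration kernel with $2k$ vertices. Their lifting algorithm is long, and the shorter one found later by Bougeret, Gomes, and Sau [ESA, 2026] works in a more permissive model. We give a one-page proof in the original model. After a single crown reduction, the lifts of a solution split into classes, and each class is the set of models of a 2-CNF formula that is visibly satisfiable. We also give a short proof of the other theorem of the first paper, a cubic kernel for listing feedback vertex sets. It uses three reduction rules and needs neither flowers nor an approximation algorithm.
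\end{abstract}

\section{Introduction}

An enumeration problem asks for all the solutions of an instance. Since there may be exponentially many, an algorithm is judged by its \emph{delay}, the time it spends between two outputs. When finding even one solution is NP-hard, polynomial delay is out of reach unless $\mathrm{P}=\mathrm{NP}$, but one may still hope to confine the hard part of the work to a small instance.

Enumerative kernelization makes this hope precise. Building on Creignou et al.~\cite{creignou}, Golovach et al.~\cite{golovach} introduced \emph{polynomial-delay enumeration (PDE) kernels}. Such a kernel compresses the input, and then \emph{lifts} each solution of the compressed instance, with polynomial delay, to a non-empty family of solutions of the input. These families must partition the solution set.

For \textsc{Vertex Cover}, the rules of Buss~\cite{buss} give a PDE kernel with $\mathcal{O}(k^2)$ vertices~\cite{creignou,golovach}. Bougeret, Gomes, dos Santos, and Sau~\cite{source} lowered this to $2k$, the bound of the Nemhauser--Trotter decision kernel~\cite{nt}, and obtained a cubic PDE kernel for \textsc{Feedback Vertex Set}. Their lifting algorithm for vertex covers passes through two auxiliary enumeration problems and three propagation procedures. Bougeret, Gomes, and Sau~\cite{versatile} then gave a much simpler linear kernel in a new model, where a solution of the compressed instance may be lifted to nothing. That result does not provide a PDE kernel. Indeed, its authors point to the non-emptiness requirement as a main source of difficulty in the PDE model.

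\paragraph{Our contributions.}
We reprove both theorems of~\cite{source} in the PDE model, using no lemma from that paper. The main one concerns the following problem.

\problenum{\EVC}{A graph $G$ and an integer $k$.}{The sets of at most $k$ vertices that meet every edge of $G$.}

\begin{theorem}[\cite{source}]\label{thm:vc}
\EVC{} parameterized by $k$ has a PDE kernel with at most $2k$ vertices.
\end{theorem}

We take two ideas from~\cite{source}: compress by the crown reduction, and classify the lifts by where they spend their spare budget (the \emph{signature} there, the \emph{excess} here). The simplification is that, once the excess is fixed, everything that remains to be said about a lift is one 2-CNF formula, for which a model can be written down. The auxiliary problems and propagation procedures all give way to ordinary unit propagation. There is also no need to treat isolated vertices or to iterate the reduction. Encoding the choice of one end of each matching edge in 2-CNF is an old idea, which goes back to Gavril~\cite{gavril}.

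The second theorem concerns cycles in place of edges.

\problenum{\EFVS}{A multigraph $G$ and an integer $k$.}{The sets of at most $k$ vertices that meet every cycle of $G$.}

\begin{theorem}[\cite{source}, with explicit constants]\label{thm:fvs}
\EFVS{} parameterized by $k$ has a PDE kernel with at most $k(k+1)^2$ vertices and $2k^2(k+2)$ edges.
\end{theorem}

The proof in~\cite{source} has eight reduction rules, and relies on a 2-approximation algorithm and on the flower lemma of Thomass\'e~\cite{thomasse}. Ours has three rules. The first is the usual treatment of vertices of degree at most two, and the final counting argument is also standard; see~\cite{thomasse,iwata}. The second merges the improvement and abdication rules of Bodlaender and van Dijk~\cite{bvd} into a single edge deletion; related deletions appear in~\cite{source,counting}. The simplification is that, once this rule is exhausted, a vertex of large degree lies in every solution. The third rule can therefore remove it, just as in the kernel of Buss.

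\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:vc} and~\ref{sec:fvs}, which are independent of each other, prove Theorems~\ref{thm:vc} and~\ref{thm:fvs}. Section~\ref{sec:final} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

We write $\Sol(G,k)$ for the set of solutions of an instance $(G,k)$. Inputs have $k\ge 0$. A negative budget admits no solution, and the empty graph with budget $-1$ serves as the \emph{trivial no-instance}, whose parameter we take to be $0$. An algorithm has \emph{polynomial delay} if it spends time polynomial in its input before the first output, between consecutive outputs, and after the last one.

\begin{definition}[Golovach et al.~\cite{golovach}]
A \emph{PDE kernel} consists of two algorithms.
\begin{itemize}
\item The \emph{compression algorithm} maps $(G,k)$, in time polynomial in $|G|+k$, to an instance $(G',k')$ of the same problem whose size and parameter are bounded by a computable function of $k$.
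\item The \emph{lifting algorithm} is given both instances and some $Y\in\Sol(G',k')$. It lists a non-empty family $\mathcal{S}_Y$ with polynomial delay, and the families $\mathcal{S}_Y$ partition $\Sol(G,k)$.
\end{itemize}
\end{definition}

The second item implies that the two instances are both solvable or both unsolvable. Our compression algorithms are deterministic, so the lifting algorithms can rerun them and use whatever they computed.

\begin{observation}\label{obs:dfs}
If a rooted tree has polynomial depth, and the children of any node can be computed in polynomial time, then depth-first search lists its leaves with polynomial delay.
\end{observation}

Indeed, between two leaves the search climbs once and descends once. Besides Hall's theorem and polynomial-time algorithms for bipartite matching and maximum flow, we use one outside fact. A \emph{half-integral cover} of $G$ is a map $w\colon V(G)\to\{0,\frac12,1\}$ with $w(u)+w(v)\ge1$ for every edge $uv$. One of minimum total weight can be found in polynomial time~\cite{nt}.

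\section{A $2k$-vertex kernel for \EVC}\label{sec:vc}

We need two classical lemmas, and include their proofs. The first is the Nemhauser--Trotter partition, viewed as a crown decomposition~\cite{nt,chlebik}.

\begin{lemma}\label{lem:crown}
In polynomial time, one can find a partition of $V(G)$ into possibly empty sets $C,H,B$ and a matching $M$ such that:
\begin{enumerate}
\item[(i)] every edge of $G$ has an end in $H$ or both ends in $B$;
\item[(ii)] $M$ consists of $|H|$ edges between $H$ and $C$;
\item[(iii)] every vertex cover of $G$ has at least $|H|+|B|/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a half-integral cover of minimum weight, and let $C$, $H$, and $B$ be its vertices of weight $0$, $1$, and $\frac12$, respectively. Then (i) is immediate, and (iii) holds because a vertex cover is itself a half-integral cover. If some $X\subseteq H$ had fewer than $|X|$ neighbors in $C$, then giving weight $\frac12$ to $X$ and to these neighbors would produce a lighter half-integral cover. So Hall's theorem gives (ii).
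\end{proof}

The second lemma is also well known~\cite{feder}; the argument is the unit propagation of Even, Itai, and Shamir~\cite{eis}. A clause has two literals, which may be equal.

\begin{lemma}\label{lem:2cnf}
The models of a satisfiable 2-CNF formula can be listed with polynomial delay.
\end{lemma}

\begin{proof}
If no variable is unassigned, output the current assignment. Otherwise pick an unassigned variable and try each of its two values. After setting it, as long as some clause has one false and one unassigned literal, make the latter true. These steps are forced, so we may discard the value if a clause becomes false. If none does, then each clause is satisfied or untouched, and we recurse on the untouched clauses and the unassigned variables. This lists every model exactly once. Each recursive call receives a subset of the original clauses, which is satisfiable, so no call is a dead end. Observation~\ref{obs:dfs} applies.
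\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
\emph{Compression.} Compute $C,H,B,M$ by Lemma~\ref{lem:crown}. If $|H|+|B|/2>k$, there is no solution by (iii), and we return the trivial no-instance. Otherwise we return $(G[B],k')$ with $k'=k-|H|$. This instance has $|B|\le 2k'\le 2k$ vertices.

\emph{Lifting.} The \emph{excess} $D(S)$ of a vertex cover $S$ of $G$ is the set of vertices of $S\cap C$ that are either unmatched in $M$ or matched to another vertex of $S$. Since $S$ contains at least one end of each of the $|H|$ edges of $M$,
\begin{equation}\label{eq:size}
|S|=|S\cap B|+|H|+|D(S)|.
\end{equation}
In particular, $S\in\Sol(G,k)$ implies $S\cap B\in\Sol(G[B],k')$. Hence the families
\[
\mathcal{S}_Y=\{S\in\Sol(G,k)\mid S\cap B=Y\},\qquad Y\in\Sol(G[B],k'),
\]
are disjoint and their union is $\Sol(G,k)$. It remains to list each of them, and to see that none is empty.

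Fix $Y$. For $D\subseteq C$, let $\Phi_D$ be the following 2-CNF formula, in which the variable $s_v$ stands for ``$v\in S$'':
\[
\begin{array}{ll}
s_u\vee s_v & \text{for each edge } uv \text{ of } G;\\[2pt]
s_b \text{ if } b\in Y, \text{ and } \neg s_b \text{ otherwise,} & \text{for each } b\in B;\\[2pt]
s_c \text{ if } c\in D, \text{ and } \neg s_c \text{ otherwise,} & \text{for each unmatched } c\in C;\\[2pt]
s_h\wedge s_c \text{ if } c\in D, \text{ and } \neg s_h\vee\neg s_c \text{ otherwise,} & \text{for each } hc\in M \text{ with } c\in C.
\end{array}
\]
Its models are exactly the vertex covers $S$ of $G$ with $S\cap B=Y$ and $D(S)=D$. By (i), \emph{the set $Y\cup H\cup D$ is such a cover}, so $\Phi_D$ is satisfiable for every $D$.

The lifting algorithm runs through the sets $D\subseteq C$ with $|D|\le k'-|Y|$, by size and then lexicographically, and lists the models of each $\Phi_D$ by Lemma~\ref{lem:2cnf}. By~\eqref{eq:size}, it outputs exactly the members of $\mathcal{S}_Y$, each one once. Every $D$ yields an output and the next $D$ is found in polynomial time, so the delay is polynomial. Finally, $D=\emptyset$ is always allowed, so $\mathcal{S}_Y\ne\emptyset$.
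\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

In this section loops and pairs of parallel edges count as cycles, and a loop adds two to the degree. Parallel edges count as different paths, so any two internally disjoint paths between two distinct vertices form a cycle.

A rule that turns $(G,k)$ into $(G',k')$ is \emph{safe} if there is a surjection $\varphi\colon\Sol(G,k)\to\Sol(G',k')$ such that $\varphi^{-1}(Y)$ can be computed from $Y$ in polynomial time. We always apply the first applicable rule among the three below.

\begin{rrule}\label{rule:low}
If $v$ has no loop and $\deg(v)\le2$, delete $v$. If $v$ had exactly two edges, $va$ and $vb$, also add an edge $ab$, which is a loop when $a=b$.
\end{rrule}

\begin{proof}[Safeness of Rule~\ref{rule:low}]
The solutions of $(G',k)$ are exactly the solutions of $(G,k)$ that avoid $v$. Let $\varphi$ fix these, which makes it surjective. If $v\in S$, let $\varphi(S)=S\setminus\{v\}$ when $\deg(v)\le1$, and $\varphi(S)=(S\setminus\{v\})\cup\{a\}$ when $\deg(v)=2$. This is a solution: in the first case $v$ is on no cycle, and in the second every cycle through $v$ contains $a$. The only candidates for a preimage of $Y$ are $Y$, $Y\cup\{v\}$ and, in the second case, $(Y\setminus\{a\})\cup\{v\}$. We test each of them.
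\end{proof}

For a non-loop edge $e$ at a vertex $v$, let $T(v,e)$ be the set of vertices $u\ne v$ such that $G-e$ has $k+2$ internally disjoint $v$--$u$ paths. This set can be computed by maximum flow.

\begin{rrule}\label{rule:edge}
If $e$ is a non-loop edge at $v$ and every cycle through $e$ meets $T(v,e)$, delete $e$.
\end{rrule}

The condition says that $e$ is on no cycle of $G-T(v,e)$, so it can be tested in polynomial time.

\begin{proof}[Safeness of Rule~\ref{rule:edge}]
We show that the solution set does not change. Every solution for $G$ is one for $G-e$. Conversely, let $S\in\Sol(G-e,k)$. If $v\in S$, then $S$ meets every cycle through $e$. If $v\notin S$, then $S$ contains each $u\in T(v,e)$, as otherwise it would miss two of the $k+2$ paths from $v$ to $u$, and these form a cycle of $G-e$. So again $S$ meets every cycle through $e$.
\end{proof}

\begin{rrule}\label{rule:high}
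If Rule~\ref{rule:edge} does not apply, and $v$ has a loop or $\deg(v)>k(k+2)$, delete $v$ and decrease $k$ by one.
\end{rrule}

\begin{proof}[Safeness of Rule~\ref{rule:high}]
It suffices to show that every solution contains $v$, since then $S\mapsto S\setminus\{v\}$ is a bijection onto $\Sol(G-v,k-1)$. Suppose that a solution $S$ avoids $v$. Then $v$ has no loop, so it has more than $k(k+2)$ edges.

As Rule~\ref{rule:edge} does not apply, each edge $e$ at $v$ is on a cycle that avoids $T(v,e)$. Follow this cycle from $v$, starting with $e$, up to its first vertex $u_e$ in $S$. Call the resulting path $P_e$, and note that $u_e\notin T(v,e)$. The paths $P_e$ are internally disjoint, because a common internal vertex would be joined to $v$ by two different paths in the forest $G-S$.

Since $|S|\le k$, some $k+3$ of these paths end at the same vertex. Let $P_e$ be one of them. The other $k+2$ do not use $e$, so $u_e\in T(v,e)$, a contradiction.
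\end{proof}

\begin{lemma}\label{lem:size}
If no rule applies and $(G,k)$ has a solution, then $G$ has at most $k(k+1)^2$ vertices and $2k^2(k+2)$ edges.
\end{lemma}

\begin{proof}
All degrees lie between $3$ and $k(k+2)$. Let $S$ be a solution, and let $f$ be the number of vertices of the forest $G-S$. This forest has at most $f$ edges, and at most $k^2(k+2)$ edges meet $S$. Summing the degrees outside $S$ gives $3f\le 2f+k^2(k+2)$, so $f\le k^2(k+2)$. Thus $G$ has at most $k+f\le k(k+1)^2$ vertices and at most $f+k^2(k+2)\le 2k^2(k+2)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
\emph{Compression.} Apply the rules until none applies or the budget becomes negative. Each application decreases the number of vertices plus edges and does not increase the budget. We thus obtain, in polynomial time, instances $I_0=(G,k),I_1,\dots,I_t$ with $t\le|V(G)|+|E(G)|$, related by surjections $\varphi_i\colon\Sol(I_{i-1})\to\Sol(I_i)$. If $I_t$ has a negative budget or exceeds a bound of Lemma~\ref{lem:size}, then it has no solution. In that case neither has $I_0$, and we return the trivial no-instance. Otherwise we return $I_t$.

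\emph{Lifting.} The fibers of the surjection $\varphi_t\circ\dots\circ\varphi_1$ are non-empty and partition $\Sol(I_0)$. To list the fiber of $Y$, consider the tree with root $(t,Y)$ in which the children of $(i,S)$, for $i\ge1$, are the pairs $(i-1,S')$ with $\varphi_i(S')=S$. Every $\varphi_i$ is onto, so the leaves are exactly the pairs $(0,S)$ with $S$ in the fiber, each occurring once. Observation~\ref{obs:dfs} lists them with polynomial delay.
\end{proof}

\section{Final remarks}\label{sec:final}

Both lifting algorithms run in polynomial space. The one for vertex covers is extension-only in the sense of~\cite{source}: it only adds vertices that the compression deleted. The one for feedback vertex sets may also exchange a vertex for a suppressed neighbor, as does the rule for induced paths in~\cite{source}.

The appearance of 2-CNF formulas is no accident. Take such a formula on $n$ variables, with two distinct literals per clause, together with one of its models. Form the graph on the $2n$ literals that joins each variable to its negation and the two literals of each clause. Its vertex covers of size at most $n$ are exactly the models of the formula. The false and the true literals of the given model form the sets $C$ and $H$ of a crown decomposition with $B=\emptyset$. So any lifting algorithm for the general crown reduction must be able to list the models of such a formula.

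Our argument does not settle the question, raised in~\cite{source}, of whether \EFVS{} has a quadratic PDE kernel.

\begin{thebibliography}{99}

\bibitem{bvd}
H.~L. Bodlaender and T.~C. van Dijk.
A cubic kernel for feedback vertex set and loop cutset.
\emph{Theory Comput. Syst.}, 46(3):566--597, 2010.

\bibitem{source}
M.~Bougeret, G.~C.~M. Gomes, V.~F. dos Santos, and I.~Sau.
Enumeration kernels for Vertex Cover and Feedback Vertex Set.
In \emph{IPEC 2025}, LIPIcs 358, article 23. arXiv:2509.08475.

\bibitem{versatile}
M.~Bougeret, G.~C.~M. Gomes, and I.~Sau.
A more versatile model for enumerative kernelization: a case study for Vertex Cover.
In \emph{ESA 2026}, LIPIcs 388, article 76. arXiv:2604.23419.

\bibitem{buss}
J.~F. Buss and J.~Goldsmith.
Nondeterminism within P.
\emph{SIAM J. Comput.}, 22(3):560--572, 1993.

\bibitem{chlebik}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
Crown reductions for the minimum weighted vertex cover problem.
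\emph{Discrete Appl. Math.}, 156(3):292--312, 2008.

\bibitem{creignou}
N.~Creignou, A.~Meier, J.-S. M\"uller, J.~Schmidt, and H.~Vollmer.
Paradigms for parameterized enumeration.
\emph{Theory Comput. Syst.}, 60(4):737--758, 2017.

\bibitem{eis}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.}, 5(4):691--703, 1976.

\bibitem{feder}
T.~Feder.
Network flow and 2-satisfiability.
\emph{Algorithmica}, 11(3):291--319, 1994.

\bibitem{gavril}
F.~Gavril.
Testing for equality between maximum matching and minimum node covering.
\emph{Inf. Process. Lett.}, 6(6):199--202, 1977.

\bibitem{golovach}
P.~A. Golovach, C.~Komusiewicz, D.~Kratsch, and V.~B. Le.
Refined notions of parameterized enumeration kernels with applications to matching cut enumeration.
\emph{J. Comput. Syst. Sci.}, 123:76--102, 2022.

\bibitem{iwata}
Y.~Iwata.
Linear-time kernelization for feedback vertex set.
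In \emph{ICALP 2017}. arXiv:1608.01463.

\bibitem{counting}
B.~M.~P. Jansen and B.~van der Steenhoven.
Kernelization for counting problems on graphs: preserving the number of minimum solutions.
In \emph{IPEC 2023}. arXiv:2310.04303.

\bibitem{nt}
G.~L. Nemhauser and L.~E. Trotter, Jr.
Vertex packings: structural properties and algorithms.
\emph{Math. Program.}, 8:232--248, 1975.

\bibitem{thomasse}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans. Algorithms}, 6(2), article 32, 2010.

\end{thebibliography}
\end{document}
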